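\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CL}{C_{\!\scriptscriptstyle -\ell}}
\newcommand{\CF}{C_{\!\scriptscriptstyle -4}}
\newcommand{\ex}{\operatorname{ex}}

\title{Density of $\CL$-critical signed graphs for composite $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\CL$-critical signed graph is a minimal obstruction to mapping to the negative cycle of length $\ell$, apart from cycles which are too short or have the wrong parity. For odd $\ell$ this is the usual notion of a $C_\ell$-critical graph.

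We determine the least number of edges of such a signed graph on $n$ vertices, to within one, for every composite $\ell\geq 6$ and every $n\geq 3\ell^2$: it is $\lceil\frac{\ell n}{\ell-1}\rceil-1$ or $\lceil\frac{\ell n}{\ell-1}\rceil$. The lower bound follows from a recent lemma of Jafari, and the upper bound is given by planar examples. It had been suggested that the extremal density is that of subdivided colour-critical graphs. This is therefore false for every composite $\ell$. The case of primes $\ell\geq5$ remains open.

We also give a signed bipartite planar graph on $37$ vertices, of girth $6$ and with all $6$-cycles negative, which does not map to $\CF$. This disproves a conjecture of Naserasr, Pham and Wang.
\end{abstract}

\section{Introduction}

A \emph{homomorphism} between two graphs is a map between their vertex sets which sends edges to edges. Homomorphisms to complete graphs are proper colourings, and many notions from colouring make sense for an arbitrary target $H$. Following Catlin~\cite{Ca88}, a graph is \emph{$H$-critical} if it has no homomorphism to $H$ and is minimal with this property. A lower bound on the number of edges of $H$-critical graphs shows that all sufficiently sparse graphs map to $H$.

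Odd cycles are natural targets because of Jaeger's circular flow conjecture and its planar relatives. Naserasr, Pham and Wang~\cite{NPW22} observed that negative cycles $\CL$ in signed graphs extend this family to every length $\ell$. They introduced the least number $g(n,\ell)$ of edges of a $\CL$-critical signed graph on $n$ vertices.

The density of these graphs was known for two values of $\ell$. It is $\frac53$ for $\ell=3$, by Kostochka and Yancey~\cite{KY14C}, and $\frac43$ for $\ell=4$, by~\cite{NPW22}, where $g(n,4)$ is found to within one edge for $n\geq9$. For larger $\ell$, examples are obtained from the sparsest $(\ell+1)$-critical graphs~\cite{KY14} by turning every edge into a negative path of length $\ell-2$. Their ratio of edges to vertices tends to
\begin{equation}\label{eq:Ore}
\frac{(\ell+2)(\ell-1)}{\ell^2-3}=\frac{\ell}{\ell-1}+\frac{2}{(\ell-1)(\ell^2-3)}.
\end{equation}
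Dvo\v{r}\'ak and Postle~\cite{DP17} conjectured that this is optimal for $\ell=5$, and proved the lower bound $\frac54$. Postle and Smith-Roberge~\cite{PS22} proved the lower bound $\frac{17}{15}$ for $\ell=7$, and asked whether \eqref{eq:Ore} is optimal for all odd $\ell$. It is suggested in~\cite{NPW22}, with some reservation, that it may be optimal for all $\ell\geq5$.

Recently Jafari~\cite{Ja26}, using a method of Alon, Buci\'c and Davies, proved that $(4k+2)$-edge-connected graphs have modulo $(2k+1)$-orientations. Naserasr~\cite{Na26} deduced that signed bipartite planar graphs of negative girth at least $4k$ map to $C_{\!\scriptscriptstyle -2k}$, and that planar graphs of odd girth at least $4k+3$ map to $C_{2k+1}$. As we shall see, the lemma behind these results gives the lower bound $\frac{\ell}{\ell-1}$ on the density for every $\ell$.

In this work we show that for composite $\ell$ it is this lower bound, and not \eqref{eq:Ore}, which is the truth. For every composite $\ell\geq6$ and every $n\geq3\ell^2$,
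\[
\Big\lceil\frac{\ell n}{\ell-1}\Big\rceil-1\;\leq\; g(n,\ell)\;\leq\;\Big\lceil\frac{\ell n}{\ell-1}\Big\rceil .
\]
This extends the main result of~\cite{NPW22} to all even cycles, and answers the question of~\cite{PS22} negatively for all odd composite lengths. The new part is the upper bound. It uses chains of negative $\ell$-cycles which keep the colour difference of their ends in a proper subgroup. The examples of~\cite{NPW22} for $\ell=4$ are of this kind, and Hu and Li~\cite{HL22} used the same effect of a divisor of $\ell$ in a Steinberg-type problem for odd cycles.

This falls short of a full solution. We do not determine the density for any prime $\ell\geq5$, so the conjectures for $C_5$ and $C_7$ remain open, and so does the Jaeger--Zhang conjecture. For primes we only show that the behaviour is different among graphs with no $K_4$-minor.

Section~\ref{sec:Hom} contains the terminology and an arithmetic description of homomorphisms to $\CL$. The lower bounds are in Section~\ref{sec:Critical}. In Section~\ref{sec:Construction} we give the constructions and prove the main theorem. In Section~\ref{sec:Planar} we turn to planar graphs, disprove the conjecture of~\cite{NPW22}, and propose a statement for primes.

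\section{Signed graphs and homomorphisms}\label{sec:Hom}

A \emph{signed graph} $\hat G=(G,\sigma)$ is a graph each of whose edges is positive or negative. Graphs are simple unless we say otherwise. We put $s(e)=0$ for a positive edge and $s(e)=1$ for a negative edge. The sign of a walk is the product of the signs of its edges. \emph{Switching} at a vertex reverses the signs of the edges at that vertex. We write $\CL$ for a negative cycle of length $\ell$, and we assume $\ell\geq4$ throughout.

We write $\hat G\to\hat H$ if, after switching at some vertices of $\hat G$, there is a homomorphism of $G$ to $H$ which preserves the signs of the edges. For $\hat H=\CL$ this has the following well-known description.

\begin{lemma}\label{lem:model}
We have $\hat G\to\CL$ if and only if there is a map $\varphi:V(G)\to\Z_{2\ell}$ such that
\[
\varphi(v)-\varphi(u)\in \ell\, s(uv)+\{-1,1\}\qquad\text{for every edge }uv.
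\]
\end{lemma}

\begin{proof}
Label $\CL$ by $0,\dots,\ell-1$ in cyclic order, with the edge between $\ell-1$ and $0$ as its only negative edge. Encode ``$v$ is mapped to $j$'' by $\varphi(v)=j$ if $v$ is not switched, and by $\varphi(v)=j+\ell$ if it is. An edge is sent to an edge of the correct sign exactly when the displayed condition holds.
\end{proof}

We call such a map a \emph{colouring}. Adding a constant to a colouring gives a colouring. Summing the condition along a path gives the following.

\begin{observation}\label{obs:path}
Let $P$ be a $u$--$v$ path of length $a$, and let $s=0$ if $P$ is positive and $s=1$ otherwise. Colours at $u$ and $v$ extend to $P$ if and only if their difference is in $\ell s+\{-a,-a+2,\dots,a\}$.

In particular, a negative path of length $\ell-2$ allows exactly the even differences other than $0$. For even $\ell$, a positive path of length $\ell-2$ allows exactly the even differences other than $\ell$.
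\end{observation}

A \emph{thread} is a path whose internal vertices have degree $2$. Colourings always extend along pendant paths. Thus deleting one edge of a thread removes the whole constraint that the thread places on its ends.

\subsection{$\CL$-critical signed graphs}

Call $\hat G$ \emph{admissible} if every closed walk, of length $a$ and with $s$ negative edges, has $a+\ell s$ even, and has $a\geq\ell$ when $s$ is odd. These are the conditions of the no-homomorphism lemma of~\cite{NPW22} for the target $\CL$. Every colourable signed graph is admissible. As in~\cite{NPW22}, $\hat G$ is \emph{$\CL$-critical} if it is admissible, it has no colouring, and each of its proper subgraphs has one.

\begin{lemma}\label{lem:test}
Suppose that $\hat G$ is connected, is not a cycle and has no colouring, and that $\hat G-e$ has a colouring for every edge $e$. Then $\hat G$ is $\CL$-critical.
\end{lemma}

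\begin{proof}
Only admissibility needs to be checked. Every cycle is a proper subgraph, so it is colourable and hence admissible. A closed walk decomposes into cycles and edges traversed back and forth, so it also satisfies both conditions.
\end{proof}

For odd $\ell$, an admissible signed graph can be switched so that all its edges are negative, and it then maps to $\CL$ if and only if $G\to C_\ell$. So in this case we may work with unsigned graphs. We then take $V(C_\ell)=\Z_\ell$, with consecutive residues adjacent. A path of length $a$ allows the differences $-a,-a+2,\dots,a$ modulo $\ell$, and for $a=\ell-2$ these are all the nonzero residues. A homomorphism of an $\ell$-cycle to $C_\ell$ has all steps equal to $1$ or all steps equal to $-1$.

\section{Edge-density of $\CL$-critical signed graphs}\label{sec:Critical}

We begin with a basic property and a small example.

\begin{lemma}\label{lem:2conn}
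A $\CL$-critical signed graph is $2$-connected and is not a cycle.
\end{lemma}

\begin{proof}
Colourings of the blocks of a graph can be combined after adding constants. An edge is colourable, and so is an admissible cycle, by Observation~\ref{obs:path}.
\end{proof}

Let $\hat W_\ell$ consist of a vertex $x$, joined by positive edges to $y_1,y_2,y_3$, together with a negative thread of length $\ell-2$ between each two of the $y_i$. For $\ell=4$ this is the exceptional graph $\hat W$ of~\cite{NPW22}.

\begin{proposition}\label{prop:W}
The signed graph $\hat W_\ell$ is $\CL$-critical.
\end{proposition}

\begin{proof}
Give $x$ the colour $0$. The $y_i$ need three distinct colours from $\{-1,1\}$, which is impossible. If a thread is broken, give its two ends the colour $1$ and the third vertex the colour $-1$. If $xy_1$ is deleted, give $y_1,y_2,y_3$ the colours $3,1,-1$. Now apply Lemma~\ref{lem:test}.
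\end{proof}

For a set $F$ of edges of a multigraph, let $r(F)$ be the largest size of a forest in $F$. The \emph{excess} of $F$ is
\[
\ex(F)=(\ell-1)|F|-\ell\, r(F).
\]
For a connected graph we write $\ex(G)=\ex(E(G))$ and $c(G)=|E(G)|-|V(G)|+1$. Then
\begin{equation}\label{eq:excess}
\ex(G)=(\ell-1)|E(G)|-\ell(|V(G)|-1)=\ell\, c(G)-|E(G)|.
\end{equation}
For example, $c(\hat W_\ell)=3$ and $\ex(\hat W_\ell)=3$.

The lower bound rests on the following lemma, in which $A_F$ denotes the matrix formed by the rows of $A$ indexed by $F$.

\begin{lemma}[Jafari {\cite[Section~2]{Ja26}}]\label{lem:Jafari}
Let $A\in\Z^{m\times d}$ have $d\geq1$ independent columns and no zero row. Let $\mu$ be the minimum of $\operatorname{rank}(A_F)/|F|$ over all nonempty sets $F$ of rows. For every $b\in\R^m$ there are $x\in\R^d$ and $z\in\Z^m$ with $\|Ax-b-z\|_\infty\leq\frac{1-\mu}{2}$.
\end{lemma}

\begin{corollary}\label{cor:shift}
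Let $H$ be an oriented connected loopless multigraph on at least two vertices, with $\ex(F)\leq0$ for all $F\subseteq E(H)$. For every $\gamma:E(H)\to\Z$ there is $\psi:V(H)\to\Z$ such that, for every arc $e$ from $u$ to $v$, the number $\psi(v)-\psi(u)-\gamma(e)$ is $0$ or $1$ modulo $\ell$.
\end{corollary}

\begin{proof}
Let $A$ be the arc--vertex incidence matrix of $H$ with the column of one vertex deleted. Then $\operatorname{rank}(A_F)=r(F)$, so $\mu\geq1-\frac1\ell$. Apply Lemma~\ref{lem:Jafari} with $b_e=(\gamma(e)+\frac12)/\ell$, and put $x=0$ at the deleted vertex. For every arc $e$ from $u$ to $v$ we get
\[
\gamma(e)+\ell z_e\;\leq\;\ell x_v-\ell x_u\;\leq\;\gamma(e)+\ell z_e+1 .
\]
Both bounds are integers, so they also hold for $\lfloor\ell x_v\rfloor-\lfloor\ell x_u\rfloor$. Take $\psi(v)=\lfloor \ell x_v\rfloor$.
\end{proof}

\begin{theorem}\label{thm:lower}
Every $\CL$-critical signed graph $\hat G$ has $\ex(G)\geq1$. Equivalently,
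\[
|E(G)|\geq\frac{\ell\,|V(G)|}{\ell-1}-1 .
\]
\end{theorem}

\begin{proof}
Suppose that $\ex(G)\leq0=\ex(\emptyset)$. Then the maximum of $\ex$ is attained at some $F\neq E(G)$. Let $H=G/F$. An edge outside $F$ with both ends in one component of $(V(G),F)$ could be added to $F$ to increase the excess, so $H$ is loopless. It has an edge, and therefore at least two vertices. The excess in $H$ of a set $F'$ is $\ex(F\cup F')-\ex(F)\leq0$. Thus Corollary~\ref{cor:shift} applies to $H$.

Since $\hat G$ is admissible, there is $\pi:V(G)\to\Z_2$ with $\pi(v)-\pi(u)\equiv1+\ell s(uv)$ on every edge. By criticality, $(V(G),F)$ has a colouring, which we represent by integers $\varphi_0(v)$. On each component of $(V(G),F)$ the parity of $\varphi_0-\pi$ is constant. After adding $1$ on some components, we may assume that $\varphi_0\equiv\pi\pmod2$.

Orient the edges outside $F$. For an arc $e$ from $u$ to $v$, the number
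\[
\gamma(e)=\tfrac12\big(\ell s(e)-1-\varphi_0(v)+\varphi_0(u)\big)
\]
is an integer. Let $\psi$ be given by Corollary~\ref{cor:shift}, regarded as a function on $V(G)$ which is constant on the components of $(V(G),F)$. Put $\varphi=\varphi_0+2\psi$. The differences along $F$ are unchanged. Along any other arc $e$, the difference modulo $2\ell$ is $\ell s(e)-1$ or $\ell s(e)+1$. So $\varphi$ is a colouring of $\hat G$, a contradiction.
\end{proof}

We will see that for even $\ell$ this bound is tight up to an additive constant, even for graphs with no $K_4$-minor. For primes, such graphs are denser.

\begin{proposition}\label{prop:prime}
Let $\ell$ be prime and let $\hat G$ be $\CL$-critical with no $K_4$-minor. Then
\[
(\ell-2)|E(G)|\geq(\ell-1)|V(G)|-\ell+2 .
\]
\end{proposition}

\begin{proof}
We work with homomorphisms of $G$ to $C_\ell$. Being $2$-connected with no $K_4$-minor, $G$ is built from single edges by series and parallel compositions of two-terminal graphs, the last one being parallel~\cite{Du65}. For a graph $H$ occurring in this process, let $D(H)\subseteq\Z_\ell$ be the set of differences that its terminals can take. If $H\neq G$, then $D(H)\neq\emptyset$ by criticality. Also $D(H)\neq\Z_\ell$, as otherwise a colouring of the rest of $G$ would extend to $H$.

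We show by induction that $|D(H)|\geq1+|E(H)|-(\ell-1)c(H)$. This is clear for an edge. In a series composition, $c$ is additive and $D=D_1+D_2\neq\Z_\ell$, so the Cauchy--Davenport theorem gives $|D|\geq|D_1|+|D_2|-1$. In a parallel composition, $c=c_1+c_2+1$ and $|D|=|D_1\cap D_2|\geq|D_1|+|D_2|-\ell$. In both cases the inequality follows. Finally $D(G)=\emptyset$, so $(\ell-1)c(G)\geq|E(G)|+1$, which is the stated bound.
\end{proof}

\section{Constructions of sparse $\CL$-critical signed graphs}\label{sec:Construction}

A negative $\ell$-cycle has excess $0$, and up to adding a constant it has only two colourings. By \eqref{eq:excess}, gluing such cycles into a chain does not increase the excess. When $\ell$ is composite, an arbitrarily long chain can still restrict the colours of its ends.

\medskip
\noindent\textbf{Even lengths.} Let $\ell=2k$, and let $t\geq2$ be even. The signed graph $\hat A_t$ has vertices $z_0,\dots,z_t$ and the following threads. For each $i$, the vertices $z_{i-1}$ and $z_i$ are joined by two threads of length $k$, one of each sign. The vertices $z_0$ and $z_t$ are joined by two threads of length $\ell-2$, one of each sign. For $\ell=4$ this is the signed graph $T_2(\tilde C_{t+1})$ of~\cite{NPW22}.

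\begin{lemma}\label{lem:even}
The signed graph $\hat A_t$ is planar and $\CL$-critical, with $c(\hat A_t)=t+2$ and $\ex(\hat A_t)=4$.
\end{lemma}

\begin{proof}
The graph is series-parallel. It has $c=t+2$ and $t\ell+2(\ell-2)$ edges, so its excess is $4$.

A positive thread of length $k$ allows the differences $-k,-k+2,\dots,k$, and a negative one allows $k,k+2,\dots,3k$. Together they allow exactly $\pm k$. As $t$ is even, the chain from $z_0$ to $z_t$ allows exactly the differences $0$ and $\ell$. Each of the two threads of length $\ell-2$ forbids one of these, so there is no colouring.

If one of those two threads is broken, use the difference that it forbade. If a thread of length $k$ is broken, its partner allows $k-2$ or $k+2$. The chain then allows an even difference congruent to $\pm2$ modulo $\ell$. This is neither $0$ nor $\ell$, so it extends to both threads of length $\ell-2$. Lemma~\ref{lem:test} completes the proof.
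\end{proof}

\noindent\textbf{Odd lengths.} Let $\ell=pm$ be odd and composite, where $p$ is its least prime factor, so $m\geq3$. Let $t\geq p-1$. The graph $B_t$ has vertices $z_0,\dots,z_t$, and for each $i$ the vertices $z_{i-1}$ and $z_i$ are joined by threads of lengths $m$ and $\ell-m$. Add a further cycle $w_0w_1\cdots w_{\ell-1}$ with $w_0=z_t$, called the \emph{rim}. Finally join $z_0$ to each of $w_0,w_m,\dots,w_{(p-1)m}$ by a thread of length $\ell-2$, called a \emph{spoke}. Let $\hat B_t$ be $B_t$ with all edges negative.

\begin{lemma}\label{lem:odd}
The signed graph $\hat B_t$ is planar and $\CL$-critical, with $c(\hat B_t)=t+p+1$ and $\ex(\hat B_t)=2p$.
\end{lemma}

\begin{proof}
Draw the rim and the spokes as a wheel with centre $z_0$, and draw the chain beside the spoke to $w_0$. This shows planarity. We have $c=t+p+1$, and there are $(t+1)\ell+p(\ell-2)$ edges, so the excess is $2p$.

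Consider homomorphisms $\varphi$ to $C_\ell$, and let $S=m\Z_\ell$ be the subgroup of order $p$. Each $\ell$-cycle of the chain allows exactly the differences $\pm m$. So the chain allows exactly the differences $(t-2i)m$ with $0\leq i\leq t$. As $p$ is odd and $t\geq p-1$, these are all the elements of $S$. On the rim, the $p$ ends of the spokes receive all the colours of $\varphi(w_0)+S$. Hence $z_0$ has the same colour as one of them, which its spoke forbids.

We now delete an edge, and consider three cases.
\begin{itemize}
\item \emph{The edge is on a spoke.} Colour the rim, and give $z_0$ the colour of the other end of this spoke. The colouring extends to the chain and to the other spokes.

\item \emph{The edge is on the chain.} One thread of the broken cycle remains. Its length $a$ is a multiple of $m$, and it allows the difference $a-2\notin S$. So we can colour the chain and the rim with $\varphi(z_0)\notin\varphi(w_0)+S$. The colouring extends to all the spokes.

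\item \emph{The edge is on the rim.} What is left of the rim is a path, on which consecutive spoke ends are at distance $m$. Colour this path with all steps equal to $1$, except for one step $-1$ between the first two spoke ends. The colours of the spoke ends now meet two different cosets of $S$. So some colour of $\varphi(w_0)+S$ appears on no spoke end. Give this colour to $z_0$, and extend to the chain and the spokes.
\end{itemize}
Lemma~\ref{lem:test} completes the proof.
\end{proof}

\noindent\textbf{A Haj\'os-type sum.} To reach every order we use the Haj\'os construction, with threads in place of edges. Related operations appear in~\cite{NPW22}. For $i=1,2$, let $\hat G_i$ be a $\CL$-critical signed graph with a negative thread of length $\ell-2$ from $x_i$ to $y_i$. Let $\hat G_i'$ be obtained by deleting the internal vertices of this thread. The \emph{sum} $\hat G_1\oplus\hat G_2$ is obtained from disjoint copies of $\hat G_1'$ and $\hat G_2'$ by identifying $y_1$ with $x_2$, and adding a negative thread of length $\ell-2$ from $x_1$ to $y_2$.

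\begin{lemma}\label{lem:sum}
The sum $\hat G=\hat G_1\oplus\hat G_2$ is $\CL$-critical, and it is planar if $G_1$ and $G_2$ are. Moreover,
\[
c(G)=c(G_1)+c(G_2)-1\qquad\text{and}\qquad\ex(G)=\ex(G_1)+\ex(G_2)-2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:2conn}, $G_i'$ is connected. The sum has $|E(G_1)|+|E(G_2)|-(\ell-2)$ edges and $|V(G_1)|+|V(G_2)|-(\ell-2)$ vertices, which gives both formulas. In particular $c(G)\geq3$, so $G$ is not a cycle. If $G_i$ is planar, then $G_i'$ can be drawn with $x_i$ and $y_i$ on the outer face. This gives the claim on planarity.

An $x_i$--$y_i$ path in $\hat G_i'$ forms an admissible cycle with the deleted thread. Hence in every colouring of $\hat G_i'$ the difference between $x_i$ and $y_i$ is even. The colouring does not extend to the thread, so this difference is $0$. In a colouring of $\hat G$, the ends of the new thread would therefore have the same colour, which is impossible.

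If the new thread is broken, combine colourings of $\hat G_1'$ and $\hat G_2'$ after adding a constant. If $e$ is an edge of $\hat G_1'$, a colouring of $\hat G_1-e$ gives $x_1$ and $y_1$ an even nonzero difference. Combined with a colouring of $\hat G_2'$, it gives the same difference between $x_1$ and $y_2$, so it extends to the new thread. The edges of $\hat G_2'$ are symmetric. Now apply Lemma~\ref{lem:test}.
\end{proof}

Each of $\hat A_t$, $\hat B_t$ and $\hat W_\ell$ has a negative thread of length $\ell-2$, and so does every sum. Thus the operation can be repeated. Each summand $\hat W_\ell$ increases $c$ by $2$ and the excess by $1$. We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\ell\geq6$ be composite, let $p$ be its least prime factor, and put $d=\max\{6,2p\}$. For every $n\geq3\ell^2$,
\[
\Big\lceil\frac{\ell(n-1)+1}{\ell-1}\Big\rceil\;\leq\;g(n,\ell)\;\leq\;\Big\lceil\frac{\ell(n-1)+d}{\ell-1}\Big\rceil ,
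\]
and there is a planar $\CL$-critical signed graph on $n$ vertices whose number of edges is the upper bound. In particular, $g(n,\ell)$ is $\lceil\frac{\ell n}{\ell-1}\rceil-1$ or $\lceil\frac{\ell n}{\ell-1}\rceil$. It takes the first value for all $n\geq 3\ell^2$ outside $d-1$ residue classes modulo $\ell-1$.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, let $D$ be the integer with $d\leq D\leq d+\ell-2$ and $D\equiv1-n\pmod{\ell-1}$. Put $c=(n-1+D)/(\ell-1)$, so that $c\geq3\ell$. By \eqref{eq:excess}, a connected graph $G$ with $c(G)=c$ and $\ex(G)=D$ has $n$ vertices and
\[
\frac{\ell(n-1)+D}{\ell-1}=\Big\lceil\frac{\ell(n-1)+d}{\ell-1}\Big\rceil
\]
edges. It remains to find a planar $\CL$-critical signed graph with these two parameters.
\begin{itemize}
\item If $\ell$ is odd, then $d=2p$. Put $j=D-2p\leq\ell-2$ and $t=c-p-1-2j$. Then $t\geq\ell-p+3\geq p-1$. Take the sum of $\hat B_t$ and $j$ copies of $\hat W_\ell$.

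\item If $\ell$ and $c$ are even, put $j=D-4\leq\ell$ and $t=c-2-2j$. Then $t$ is even and $t\geq\ell-2$. Take the sum of $\hat A_t$ and $j$ copies of $\hat W_\ell$.

\item If $\ell$ is even and $c$ is odd, put $j=D-6\leq\ell-2$ and $t=c-5-2j$. Then $t$ is even and $t\geq\ell-1$. Take the sum of $\hat A_t$, $\hat A_2$ and $j$ copies of $\hat W_\ell$.
\end{itemize}
In each case, Proposition~\ref{prop:W} and Lemmas~\ref{lem:even}, \ref{lem:odd} and~\ref{lem:sum} show that the sum is as required.

The lower bound equals $\lceil\frac{\ell n}{\ell-1}\rceil-1$. Since $d\leq\ell$, the upper bound is at most $\lceil\frac{\ell n}{\ell-1}\rceil$. The two bounds coincide unless $1-n$ is congruent to one of $1,\dots,d-1$ modulo $\ell-1$.
\end{proof}

Comparing with \eqref{eq:Ore}, we obtain the following.

\begin{corollary}
For every composite $\ell$, the ratio $g(n,\ell)/n$ tends to $\frac{\ell}{\ell-1}$. In particular, subdivided $(\ell+1)$-critical graphs are not asymptotically extremal.
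\end{corollary}

Here the case $\ell=4$ is from~\cite{NPW22}. The first new values are $\frac65$ for $C_{\!\scriptscriptstyle -6}$ and $\frac98$ for $C_9$, where \eqref{eq:Ore} gives $\frac{40}{33}$ and $\frac{44}{39}$.

Our examples contain many cycles of length $\ell$, and one might hope to recover \eqref{eq:Ore} by forbidding short cycles. The next result shows that for odd lengths this can fail even at girth close to $3\ell$.

\begin{proposition}\label{prop:girth}
Let $\ell$ be odd and composite, with least prime factor $p$. There are arbitrarily large $\CL$-critical signed graphs of girth $3\ell-6p$ and excess $\ell-1$.
\end{proposition}

\begin{proof}
Put $m=\ell/p\geq3$, and make all edges negative. A \emph{block} is obtained from $K_m$ by replacing each edge with a thread of length $\ell-2p$. Its excess is $\ell\binom{m-1}{2}-(\ell-2p)\binom m2=0$. For $t\geq3$, form a chain of $t$ blocks in which $z_{i-1}$ and $z_i$ are two branch vertices of the $i$th block, and add the edge $z_0z_t$. The result has girth $3(\ell-2p)$ and excess $\ell-1$.

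We use colourings in $\Z_{2\ell}$. A thread of a block allows exactly the even differences $2p,2p+2,\dots,2\ell-2p$. So the $m$ branch vertices of a block receive colours at pairwise cyclic distance at least $2p$. As $2pm=2\ell$, these colours are equally spaced, and they may come in any order. A block therefore allows exactly the nonzero multiples of $2p$ as the difference of two branch vertices. As $m\geq3$, a chain of two or more blocks allows exactly the multiples of $2p$. The edge $z_0z_t$ requires the difference $\ell\pm1$, which is $p\pm1$ modulo $2p$. Hence there is no colouring, but there is one when $z_0z_t$ is deleted.

Suppose that the thread between $u$ and $v$ in the $i$th block is broken. We may assume that $u\neq z_i$ and $v\neq z_{i-1}$. Order the branch vertices of this block as $b_0,\dots,b_{m-1}$ so that $u=b_k$ and $v=b_{k+1}$ for some $k$, with $z_{i-1}$ among $b_0,\dots,b_k$ and $z_i$ among the others. Give $b_j$ the colour $2pj$ if $j\leq k$, and $2pj-(p-1)$ if $j>k$. These colours are even, and every pair other than $u,v$ is at cyclic distance at least $2p$. So they extend to the broken block. The difference from $z_{i-1}$ to $z_i$ is $p+1$ modulo $2p$, and the other $t-1\geq2$ blocks can bring the total to $\ell+1$. Lemma~\ref{lem:test} completes the proof.
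\end{proof}

\section{Signed bipartite planar graphs}\label{sec:Planar}

By~\cite{NPW22}, a signed bipartite planar graph maps to $\CF$ if its negative girth is at least $8$. Girth $6$ is not enough: an example on $150$ vertices is reported there, based on the work of Kardo\v{s} and Narboni~\cite{KN21}. On the other hand, the four-colour theorem is equivalent to the statement that a planar graph maps to $\CF$ once each edge is replaced by a negative path of length $2$. In such a signed graph every $6$-cycle is negative. This led to the following strengthening of the four-colour theorem.

\begin{conjecture}[\cite{NPW22}]\label{conj:NPW}
A signed bipartite planar graph of girth at least $6$ in which all $6$-cycles have the same sign maps to $\CF$.
\end{conjecture}

We disprove it by simulating a negative path of length $2$ with a gadget whose terminals are at distance $4$. In this section $\ell=4$, and colours are in $\Z_8$.

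Start with the wheel with hub $h$ and rim $a_1a_2a_3a_4$. Subdivide every edge once, and let $m_i$ be the new vertex on $a_ia_{i+1}$, with indices modulo $4$. Make the edges $m_1a_2$, $m_2a_2$, $m_3a_3$ and $m_4a_4$ negative, and all other edges positive. Call the result $\hat R$, and call $m_1$ and $m_3$ its \emph{terminals}. Adding a common neighbour of the terminals gives a bipartite form of a signed octahedron; signed octahedra are also used as gadgets in~\cite{NWZ21}.

The signed graph $\hat R$ is bipartite and planar. It has $13$ vertices and girth $6$, and both terminals are on its outer face. Each subdivided spoke is positive and each subdivided rim edge is negative, so the four $6$-cycles of $\hat R$ are negative. The shortest paths between the terminals are the two paths of length $4$ along the rim, and both are negative.

\begin{lemma}\label{lem:gadget}
Colours at $m_1$ and $m_3$ extend to a colouring of $\hat R$ if and only if their difference is $2$, $4$ or $6$.
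\end{lemma}

\begin{proof}
Let $\varphi(m_1)=0$ and $\varphi(m_3)=\delta$. In any colouring $\delta$ is even, and
\[
\varphi(a_1)\in\{1,7\},\quad\varphi(a_2)\in\{3,5\},\quad\varphi(a_3)\in\delta+\{3,5\},\quad\varphi(a_4)\in\delta+\{1,7\}.
\]
The negative paths through $m_2$ and $m_4$ require $\varphi(a_2)\neq\varphi(a_3)$ and $\varphi(a_4)\neq\varphi(a_1)$. The spokes require $\varphi(h)+4$ to be an odd colour which appears on no $a_i$. There are no other conditions.

If $\delta=0$, then $a_1,a_4$ use the colours $1,7$ and $a_2,a_3$ use the colours $3,5$. No colour is left for $h$. If $\delta\in\{2,4\}$, colour $a_1,a_2,a_3,a_4,h$ with $7,3,7,3,1$. If $\delta=6$, colour them with $1,5,1,5,3$.
\end{proof}

\begin{theorem}\label{thm:counter}
There is a signed bipartite planar graph on $37$ vertices, of girth $6$ and with all $6$-cycles negative, which does not map to $\CF$. Hence Conjecture~\ref{conj:NPW} is false.
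\end{theorem}

\begin{proof}
In $\hat W_4$, replace each of the three negative threads by a copy of $\hat R$ whose terminals are the ends of the thread. The result is planar and bipartite, and has $4+3\cdot11=37$ vertices. In a colouring, $y_1,y_2,y_3$ would receive colours from $\varphi(x)+\{-1,1\}$. By Lemma~\ref{lem:gadget} these three colours would be distinct, which is impossible.

A cycle within one copy of $\hat R$ has length at least $6$, and is negative if its length is $6$. Any other cycle crosses one or more copies from terminal to terminal. If it crosses at least two, its length is at least $8$. If it crosses exactly one, it is completed by a positive path $y_ixy_j$. Its length is then at least $6$, and equality means that it uses one of the two negative paths of length $4$. So every $6$-cycle is negative.
\end{proof}

In fact the condition on $6$-cycles gives no help at all. Take a loopless signed planar multigraph, and replace each edge by a path of length $2$ of the opposite sign. By~\cite{NPW22}, the result maps to $\CF$ exactly when the multigraph is $\{\pm1,\pm2\}$-colourable. Now replace each of these paths by a copy of $\hat R$, switched at one terminal if the path is positive. By Lemma~\ref{lem:gadget}, this does not affect colourability. A cycle not contained in one copy has length at least $8$, so the new signed graph satisfies the hypotheses of Conjecture~\ref{conj:NPW}.

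We end with the odd case. The Jaeger--Zhang conjecture states that planar graphs of odd girth at least $4k+1$ map to $C_{2k+1}$. When $2k+1$ is composite, Theorem~\ref{thm:main} shows that the density bound behind the known value $4k+3$ cannot be improved by more than one edge, even for planar graphs. For primes we expect more.

\begin{conjecture}\label{conj:prime}
If $\ell$ is an odd prime and $\hat G$ is planar and $\CL$-critical, then $2\ex(G)\geq c(G)+3$.
\end{conjecture}

For $\ell=3$ this is the bound of~\cite{KY14C}, and for graphs with no $K_4$-minor it follows from Proposition~\ref{prop:prime}. Sums of copies of $\hat W_\ell$ attain equality. The conjecture would imply the Jaeger--Zhang conjecture for prime $\ell=2k+1$. Indeed, a smallest counterexample is critical, and by the folding lemma of~\cite{KZ00} all its faces have length at least $2\ell-1$. Hence $2|E(G)|\geq(2\ell-1)(c(G)+1)$, and \eqref{eq:excess} gives $2\ex(G)<c(G)$.

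\end{document}
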